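# A Greedy Proof of the Lazarsfeld–Rao Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nollet's structure theorem for even linkage classes of subschemes of pure codimension two in $\mathbb P^n$. Start with the reflexive module attached to the class, and divide it repeatedly by any element of least degree that leaves a torsion free quotient. The result is the ideal of a minimal subscheme. One exchange argument proves this, yields Rao's correspondence, and leads to the resolution and uniqueness of minimal subschemes. No Cohen–Macaulay hypothesis is made.

## Introduction

Rao [11] classified the even linkage classes of locally Cohen–Macaulay subschemes of codimension two in $\mathbb P^n$. The structure of a single class, first seen by Lazarsfeld and Rao [7], was established in [1] and [8]. Nollet [10] and Nagel [9] removed the Cohen–Macaulay hypothesis. The main theorem of [10], theorem 3.26, says that every class other than the arithmetically Cohen–Macaulay one has a member from which all others arise by basic double links and a deformation. It also gives the resolution of this member and shows that it is unique up to deformation. Our aim is a simpler proof of this whole statement (see theorem 3.6).

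The closest earlier work is Hartshorne's proof [6], on more general ambient schemes, of Rao's theorem and of Strano's refinement [13] of the Lazarsfeld–Rao property. Hartshorne compares two arbitrary resolutions at the first place where their degrees differ. He produces a new section by a criterion resting on a dimension count, exchanges it for an old one by the method of [1, lemma 2.1], and descends on the degree. Resolutions with equal degrees need a second induction, using general sections [6, propositions 2.6, 2.8, 2.9]. Zhang's extension to sheaves [14] also compares pairs of resolutions.

In the first section we keep the exchange and drop the rest of this comparison. We choose one resolution greedily, as one chooses a basis of least weight in a matroid. Its first section can be exchanged, unaltered, into every other resolution. Dividing by that section gives an induction of a few lines (see theorem 1.9). The same exchange removes free summands. These two uses of it are the contribution of this note.

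The second section deduces Rao's correspondence without mapping cones. Its preparatory lemmas are module versions of arguments in [5, §4] and [6, §1], and we include their proofs.

The third section proves the main theorem. In particular, we identify the greedy degrees with the function $q$ of Martin-Deschamps and Perrin. This replaces the results which [10] imports from [8, chapter IV]. As a supplement, we recover the direct link between minimal subschemes of dual classes. Apart from textbook algebra and geometry, we use only the existence of residual subschemes, recalled in definition 2.1.

## 1. The Greedy Construction

Let $k$ be algebraically closed and let $S=k[x_0,\dots,x_n]$, with $n\ge2$. Modules are finitely generated and graded, and their elements are taken to be homogeneous. For a sequence $s$ of elements, $\langle s\rangle$ is the submodule it generates and $|s|$ is the sum of its degrees. We write $M_{\le d}$ for the submodule of $M$ generated in degrees $\le d$. The unit ideal counts as an ideal of codimension $\ge2$. In this section $M$ is a nonzero torsion free module.

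**Definition 1.1.** For an irreducible form $p$, the *fibre* of $M$ at $p$ is $M[p]=M\otimes\operatorname{Frac}(S/(p))$. It has dimension $\operatorname{rank}M$, because $M$ is free at the prime $(p)$. A sequence in $M$ is *basic* if it is linearly independent in every fibre. It is *full* if it is basic of length $\operatorname{rank}M-1$.

**Lemma 1.2.** *A sequence $s$ which is independent over $S$ is independent in all but finitely many fibres. A sequence $s$ is basic if and only if it is independent over $S$ and $M/\langle s\rangle$ is torsion free.*

*Proof.* Independence in one fibre implies independence over $S$, so assume the latter. Then $s$ is dependent in $M[p]$ exactly when $M/\langle s\rangle$ is not free at $(p)$, that is, when $(p)$ is one of its associated primes. These are finite in number. Since $\langle s\rangle$ is free and $M$ is torsion free, the depth lemma excludes associated primes of codimension $\ge2$. ∎

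Thus a concatenation $(s,s')$ is basic in $M$ if and only if $s$ is basic in $M$ and $s'$ is basic in $M/\langle s\rangle$.

**Remark 1.3.** Let $M$ have rank $r+1$. As $S$ is factorial, $(\bigwedge^{r+1}M)^{**}\cong S(c)$ for an integer $c=c(M)$. In rank one this shows that $M\cong I(c)$, where $I$ has codimension $\ge2$, and that the pair $(I,c)$ is unique. In general it gives an alternating form $\det:M^{r+1}\to S(c)$ which is nonzero on every fibre.

For a sequence $s$ of length $r$, put $I(s)=\{\det(s,x):x\in M\}$. Then $s$ is full exactly when $I(s)$ lies in no $(p)$, that is, has codimension $\ge2$. In that case $M/\langle s\rangle$ is torsion free of rank one, so $\det(s,\cdot)$ gives an exact sequence
$$0\to\bigoplus_i S(-\deg s_i)\to M\to I(s)(h)\to0,\qquad h=c(M)+|s|.\tag{1}$$
Conversely, if $M$ maps onto $I(h)$ with free kernel and $\operatorname{codim}I\ge2$, then a basis $s$ of the kernel is full, $I=I(s)$ and $h=c(M)+|s|$.

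The next lemma is the familiar step of basic element theory [4].

**Lemma 1.4.** *Let $t_1,\dots,t_m\in M$ be independent over $S$, with $t_1$ of least degree. Suppose they span a space of dimension $\ge m-1$ in every fibre. Then there are forms $g_j$ of degree $\deg t_j-\deg t_1$ such that the sequence $(t_j+g_jt_1)_{j\ge2}$ is basic.*

*Proof.* Only the finitely many fibres in which the $t_j$ are dependent impose a condition. In such a fibre there is a single relation $\sum\gamma_jt_j=0$, up to a scalar. The new sequence is dependent there only if $\gamma_1=\sum_{j\ge2}\gamma_jg_j$. Since $p$ does not divide every form of a given degree $\ge 0$, this equation defines a proper, possibly empty, affine subspace of the $k$-space of all $(g_j)$. Finitely many such subspaces do not cover it. ∎

**Corollary 1.5.** *If $M_{\le d}$ has rank $\ge2$ and has nonzero image in every fibre, then $M_d$ contains a basic element.*

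*Proof.* Multiplying by powers of the variables shows that $\langle M_d\rangle$ has the same two properties. Choose $0\ne t_1\in M_d$. By avoiding finitely many proper subspaces, choose $t_2\in M_d$ independent of $t_1$ over $S$ and nonzero in each fibre where $t_1$ vanishes. Apply lemma 1.4. ∎

If $\operatorname{rank}M\ge2$, the corollary applies for $d\gg0$. Hence every basic sequence of length less than $\operatorname{rank}M$ extends to a full one. This is the usual argument for Bourbaki's theorem; compare [12, §2] and [6, proposition 2.6].

**Definition 1.6.** Let $I,J$ be ideals of codimension $\ge2$. An *elementary biliaison of height $e$* from $I$ to $J$, on a nonzero form $f\in I\cap J$, is an isomorphism
$$I/(f)\cong\big(J/(f)\big)(e).$$
A *chain* is a finite, possibly empty, succession of elementary biliaisons, and its height is the sum of their heights. It is *ascending* if each height is $\ge0$. For torsion free modules of rank one, we write $I(h)\preceq J(h')$ if there is an ascending chain of height $h'-h$ from $I$ to $J$. This relation is transitive.

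The following is the exchange of [1, lemma 2.1] and [6, proposition 2.8, steps 2 and 3].

**Proposition 1.7.** *Let $t=(t_1,\dots,t_r)$ be full in $M$, with $r\ge1$ and $t_1$ of least degree. Let $u$ be any basic element with $\deg u\le\deg t_1$. Then there is a full sequence $t'=(u,t_2',\dots,t_r')$ with $\deg t'_j=\deg t_j$ for $j\ge2$ and $M/\langle t'\rangle\preceq M/\langle t\rangle$.*

*Proof.* If $u\in\langle t\rangle$, then $u$ is a nonzero $k$-linear combination of the $t_j$ of least degree. Complete it to a basis $t'$ of $\langle t\rangle$.

Otherwise $f=\det(t,u)\neq0$. The images of the $t_j$ in $M/\langle u\rangle$ then satisfy the hypotheses of lemma 1.4, which gives a full sequence $t'$ with $t_j'=t_j+g_jt_1$. We have $\det(t',t_1)=-f$ and $\langle t',t_1\rangle=\langle t,u\rangle$. By (1),
$$\big(I(t')/(f)\big)(c(M)+|t'|)\cong M/\langle t,u\rangle\cong\big(I(t)/(f)\big)(c(M)+|t|).$$
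This is an elementary biliaison of height $|t|-|t'|\ge0$. ∎

**Definition 1.8.** A full sequence $s$ is *greedy* if each $s_i$ has least degree among the basic elements of $M/\langle s_1,\dots,s_{i-1}\rangle$.

Greedy sequences exist by corollary 1.5, since degrees are bounded below. Their degrees are nondecreasing, because $s_{i+1}$ is also basic in $M/\langle s_1,\dots,s_{i-1}\rangle$.

**Theorem 1.9.** *Let $s$ be a greedy sequence in $M$, and let $t$ be a full sequence arranged by nondecreasing degree. Then $\deg s_i\le\deg t_i$ for all $i$, and $M/\langle s\rangle\preceq M/\langle t\rangle$.*

*Proof.* We use induction on the rank, the case of rank one being trivial. Since $t_1$ is basic, $\deg s_1\le\deg t_1$. Proposition 1.7 gives a full sequence $t'=(s_1,t_2',\dots,t_r')$ with $M/\langle t'\rangle\preceq M/\langle t\rangle$. Apply the induction hypothesis to $(s_2,\dots,s_r)$ and $(t_2',\dots,t_r')$ in $M/\langle s_1\rangle$. ∎

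**Proposition 1.10.** *Suppose $M$ is not free. Let $F$ be free, and let $A$ be the quotient of $M\oplus F$ by a full sequence $t$. Then $M$ has a full sequence $t'$ with $M/\langle t'\rangle\preceq A$, such that either $M/\langle t'\rangle\cong A$ or $c(M/\langle t'\rangle)<c(A)$.*

*Proof.* Removing one summand at a time, we may assume $F=Su$. If some $t_j$ of degree $\deg u$ lies outside $M$, then $(M\oplus Su)/\langle t_j\rangle\cong M$. The other terms of $t$ then form a full sequence in $M$ with quotient $A$.

Otherwise the terms of $t$ of degree $\le\deg u$ form a sequence $v$ in $M$. This is not all of $t$, for then $A=M/\langle v\rangle\oplus Su$ would force $M=\langle v\rangle$ to be free. Apply proposition 1.7 in $M/\langle v\rangle\oplus Su$ to $u$ and the remaining terms of $t$. It exchanges $u$ for a term of strictly larger degree, so $c$ drops. We obtain a full sequence of $M\oplus Su$ containing $v$ and $u$, and dividing by $u$ gives $t'$. ∎

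## 2. Rao's Correspondence

From now on a *subscheme* is a closed subscheme $X\subset\mathbb P^n$ whose saturated ideal $I_X$ has all its associated primes of codimension two.

**Definition 2.1.** Subschemes $X,Z$ are *linked* by coprime nonconstant forms $f,g$ if $(f,g):I_X=I_Z$ and $(f,g):I_Z=I_X$. We call $\deg f+\deg g$ the *weight* of the link. Any such pair $f,g\in I_X$ links $X$ to a unique subscheme [5, proposition 4.1]. Subschemes joined by an even number of links lie in the same *even linkage class*.

We allow the empty subscheme, which is linked to every complete intersection. This merges no classes. Indeed, $(f,g)$ and $(f,g')$ are both linked to $(f,w)$ for any nonconstant $w$ prime to $f$. By changing one equation at a time, any two complete intersections are therefore evenly linked through nonempty subschemes.

**Definition 2.2.** A *cover* of a module $A$ is a module $N$ with $\operatorname{Ext}^1_S(N,S)=0$ which maps onto $A$ with free kernel. Then $N\oplus F$ is also a cover for every free $F$. Modules $N,N'$ are *stably equivalent* if $N\oplus F\cong N'(h)\oplus F'$ for some integer $h$ and free modules $F,F'$.

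**Remark 2.3.** Reflexive sheaves $\mathcal N$ correspond to reflexive modules $N=H^0_*(\mathcal N)$. The sheaf associated to $\operatorname{Ext}^1_S(N,S)$ is $\mathcal Ext^1(\mathcal N,\mathcal O)$. Suppose this sheaf vanishes, and dualize a sequence $0\to K\to G\to N\to0$ with $G$ free. This identifies both $\operatorname{Ext}^1_S(N,S)$ and $H^1_*(\mathcal N^\vee)$ with the cokernel of $G^*\to K^*$. Hence
$$\operatorname{Ext}^1_S(N,S)=0\iff\mathcal Ext^1(\mathcal N,\mathcal O)=0\ \text{ and }\ H^1_*(\mathcal N^\vee)=0.$$
So reflexive covers of $I_X(h)$ amount to the $\mathcal N$-type resolutions used in [10, §§2–3].

**Lemma 2.4.** *The ideal of a subscheme has a cover, and all its covers are reflexive. If $s$ is full in a reflexive module, then $I(s)$ is the ideal of a subscheme. So is every ideal joined by a chain to the ideal of a subscheme.*

*Proof.* Consider the condition that a module have depth $\ge2$ at all primes of codimension $\ge3$ in its support. By the depth lemma, if $P\subset B$ is free, it holds for $B$ if and only if it holds for $B/P$. It holds for reflexive modules. For an ideal of codimension $\ge2$, it says exactly that the ideal is that of a subscheme. This proves the last two assertions.

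Generators of $\operatorname{Ext}^1(I_X,S)$ define an extension $0\to P\to N\to I_X\to0$ with $P$ free and $P^*\to\operatorname{Ext}^1(I_X,S)$ onto. Thus $N$ is a cover.

Any cover $N$ of $I_X$ is torsion free and satisfies the depth condition above. At a prime of codimension $\le2$ it has projective dimension $\le1$, so it is free there because $\operatorname{Ext}^1(N,S)=0$. A module which is free in codimension $\le 1$ and has depth $\ge2$ at all other primes is reflexive [3, proposition 1.4.1]. ∎

An elementary biliaison on a constant form only joins the empty subscheme to itself. The others are related to links as follows.

**Lemma 2.5.** *Let $X,Y$ be subschemes.*

1. *If there is an elementary biliaison of height $e$ from $X$ to $Y$ on a nonconstant form, then $X$ and $Y$ are linked to a common subscheme with weights $D$ and $D+e$, for some $D$.*
2. *If $X$ and $Y$ are linked to a common subscheme with weights $D$ and $D+e$, then there is a chain of height $e$ from $X$ to $Y$.*

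*In particular, $X$ and $Y$ are evenly linked if and only if a chain joins them.*

*Proof.* Bars denote images in $R=S/(f)$.

(1) Let $\varphi:\bar I_X\to\bar I_Y(e)$ be the isomorphism. Choose $g\in I_X$ of large degree and prime to $f$, and lift $\varphi(g)$ to $g'\in I_Y$. Like $g$, the form $g'$ is a nonzerodivisor in $R$. Since $g\varphi(x)=g'x$, we have $g\bar I_Y=g'\bar I_X$. Therefore
$$gR:\bar I_X=gg'R:g'\bar I_X=gg'R:g\bar I_Y=g'R:\bar I_Y.$$
So $(f,g)$ and $(f,g')$ link $X$ and $Y$ to the same subscheme.

(2) Let $(f,g)$ and $(f',g')$ link $Z$ to $X$ and $Y$. Evaluation at $g$ is an isomorphism
$$\operatorname{Hom}_R(\bar I_Z,R)\cong(gR:\bar I_Z)(\deg g)=\bar I_X(\deg g).$$
If $f'=f$, the same module is also $\bar I_Y(\deg g')$, which gives an elementary biliaison of height $e$ on $f$. In general, choose a nonconstant $w\in I_Z$ prime to $ff'$. Apply this case three times, along the pairs $(f,g)$, $(f,w)$, $(f',w)$, $(f',g')$. ∎

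**Lemma 2.6.** *Suppose there is a chain of height $e$ from $X$ to $Y$. If $N$ covers $I_X(h)$ and $N'$ covers $I_Y(h+e)$, then $N\oplus F\cong N'\oplus F'$ for some free $F,F'$. In particular, $N\oplus F$ covers $I_Y(h+e)$.*

*Proof.* It suffices to treat one elementary biliaison, the identity included. Both $N$ and $N'$ map onto $A=(I_X/(f))(h)$. The respective kernels $F'$ and $F$ are free, being extensions of free modules. The fibre product $N\times_AN'$ is an extension of $N$ by $F$, and also of $N'$ by $F'$. Both extensions split, by the definition of a cover. ∎

**Theorem 2.7** ([10, corollary 2.12]). *Taking a cover of $I_X$ gives a bijection from even linkage classes to stable equivalence classes of reflexive modules $N$ with $\operatorname{Ext}^1_S(N,S)=0$.*

*Proof.* The map is well defined by the three preceding lemmas. It is surjective because a nonzero $N$ has a full sequence $s$, and $I(s)$ is the ideal of a subscheme. If $X$ and $Y$ have stably equivalent covers, then some $M$ covers both $I_X$ and a twist of $I_Y$. Theorem 1.9 joins both ideals to the ideal of one greedy sequence in $M$. Hence $X$ and $Y$ are evenly linked. ∎

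**Corollary 2.8** ([10, theorem 2.11]). *Taking the sheaf of first syzygies of $I_X$ gives a bijection from even linkage classes to stable equivalence classes of reflexive sheaves $\mathcal E$ with $H^1_*(\mathcal E)=0$ and $\mathcal Ext^1(\mathcal E^\vee,\mathcal O)=0$.*

*Proof.* Let $N$ cover $I_X$ with kernel $P$, and take $0\to E\to G\to N\to0$ with $G$ free. Then $E$ is reflexive and $E\oplus P$ is a first syzygy of $I_X$. The dual sequence $0\to N^*\to G^*\to E^*\to0$ is exact. Dualizing again returns the original sequence, so $\operatorname{Ext}^1(E^*,S)=0$. By Schanuel's lemma, $N\mapsto E^*$ is thus an involution on the stable classes in theorem 2.7. Now apply remark 2.3 to $E^*$. ∎

## 3. The Lazarsfeld–Rao Property

Fix a reflexive module $N_0$ which is not free and has $\operatorname{Ext}^1(N_0,S)=0$. Let $\mathcal N_0$ be its sheaf and $\mathcal L$ its even linkage class. This includes the setting of [10, theorem 3.26], where $\mathcal N_0$ is nonzero and has no line bundle summand. The members of $\mathcal L$ are nonempty, since the unit ideal has a free cover.

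**Definition 3.1.** A *basic double link* of height $e\ge0$ on $f$ is a link by $(f,g)$ followed by a link by $(f,gw)$, where $\deg w=e$. We say that $X$ *deforms to* $Y$ if both belong to a flat family of members of $\mathcal L$, over an irreducible base, in which all the numbers $h^i(\mathcal I(m))$ are constant. We write $X\le Y$, and say that $Y$ *dominates* $X$, if a succession of basic double links takes $X$ to a subscheme which deforms to $Y$.

A basic double link of any height $e\ge0$ can be made on any nonzero $f\in I_X$. By the proof of lemma 2.5(2), it is an elementary biliaison of height $e$ on $f$. For any elementary biliaison of height $e$ from $X$ to $Y$ on $f$, with $R=S/(f)$, we have
$$\dim(S/I_Y)_m=\dim(S/I_X)_{m-e}+\dim R_m-\dim R_{m-e}.\tag{2}$$
In particular $\deg Y=\deg X+e\deg f$.

For $X,Y\in\mathcal L$, write $X\approx Y$ if $I_X$ and $I_Y$ have a common cover and the same Hilbert function. The next lemma is the standard deformation argument (compare [2] and [10, lemma 3.6]).

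**Lemma 3.2.** *If $X\approx Y$, then $X$ deforms to $Y$.*

*Proof.* Let $N$ be the common cover. The two kernels are free with the same Hilbert function, so they have bases $s,t$ with the same degrees. Put $s_\lambda=(1-\lambda)s+\lambda t$. The forms $\det(s_\lambda,x)$, for $x\in N$, define a closed subscheme of $\mathbb P^n\times\mathbb A^1$. By semicontinuity, its fibres have codimension $\ge2$ over an open set $U$ containing $0$ and $1$.

For $\lambda\in U$ the sequence $s_\lambda$ is full, so (1) reads
$$0\to P\to N\to I(s_\lambda)\to0$$
with a fixed free module $P$. The fibres therefore lie in $\mathcal L$, by lemma 2.4 and theorem 2.7. Their Hilbert function is constant and $U$ is reduced, so the family is flat. The exact sequence determines $h^i(\mathcal I(m))$ for $i\le n-2$. We also have $h^n(\mathcal I(m))=h^n(\mathcal O(m))$, and the Euler characteristic then determines $h^{n-1}(\mathcal I(m))$. ∎

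**Proposition 3.3.** *If $X'\approx X$ and there is an ascending chain from $X$ to $Y$, then $X'\le Y$.*

*Proof.* Let the first step lead from $X$ to $X_1$, with height $e$, on a form of degree $d$. The Hilbert function shows that $I_{X'}$ also contains a nonzero form of degree $d$. Make a basic double link of height $e$ on it, obtaining $X_1'$. By (2), $X_1'$ and $X_1$ have the same Hilbert function. If $N$ covers $I_X$ and $I_{X'}$, then by lemma 2.6 some $N\oplus F$ covers both $I_{X_1}(e)$ and $I_{X'_1}(e)$. So $X_1'\approx X_1$. Continue along the chain, and apply lemma 3.2 at its end. ∎

We now recall the function $q$ of [8, chapter IV].

**Definition 3.4.** Let $l^\#(d)$ be the minimal number of generators of $(N_0)_{\le d}$. Let $\alpha_d$ be its rank, and let $\beta_d$ be the least dimension of its image in a fibre of $N_0$. Then $\beta_d\le\alpha_d\le l^\#(d)$. All three agree exactly when the minimal generators of degree $\le d$ form a basic sequence. As $N_0$ is not free, there is an integer $a_0$ such that this happens precisely for $d<a_0$. Define $q$ by
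$$q^\#(d)=\sum_{j\le d}q(j)=\begin{cases}l^\#(d)&\text{if }d<a_0,\\ \min(\alpha_d-1,\beta_d)&\text{if }d\ge a_0.\end{cases}$$
(The supremum printed in [10, definition 3.18] is $a_0-1$. The normalization here is the one required in [10, proposition 3.21 and remark 3.27].)

**Proposition 3.5.** *A greedy sequence $s$ in $N_0$ has exactly $q(d)$ terms of degree $d$.*

*Proof.* Let $s_1,\dots,s_m$ be its terms of degree $\le d$. They form a basic sequence, so $m\le\beta_d$. We show that $m=q^\#(d)$.

Suppose $d<a_0$. The minimal generators of degree $\le d$ form a basic sequence. Its length is less than $\operatorname{rank}N_0$ because $N_0$ is not free, so it extends to a full sequence. Theorem 1.9 gives $m\ge l^\#(d)=\beta_d$.

Suppose $d\ge a_0$, and put $M=N_0/\langle s_1,\dots,s_m\rangle$. If $m=\alpha_d$, the image of $(N_0)_{\le d}$ in $M$ is torsion, hence zero. Then $(N_0)_{\le d}$ is generated by a basic sequence, contrary to $d\ge a_0$. So $m\le\min(\alpha_d-1,\beta_d)$. If this inequality were strict, corollary 1.5 would apply to $M$ in degree $d$. The greedy sequence would then have a term $s_{m+1}$ of degree $\le d$, a contradiction. ∎

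**Theorem 3.6** ([10, theorem 3.26]). *Let $s$ be any greedy sequence in $N_0$. Then $I(s)$ defines a subscheme $X_0\in\mathcal L$ with a resolution*
$$0\to\bigoplus_d\mathcal O(-d)^{q(d)}\to\mathcal N_0\to\mathcal I_{X_0}(h)\to0,\tag{3}$$
*and $X_0\le Y$ for every $Y\in\mathcal L$. Thus $\mathcal L$ has the Lazarsfeld–Rao property. Moreover, the following conditions on a subscheme $X$ are equivalent.*

- (a) *$X$ is minimal in $\mathcal L$, that is, $X\in\mathcal L$ and $X\le Y$ for every $Y\in\mathcal L$.*
- (b) *$X$ has a resolution of the form (3).*
- (c) *$X_0$ deforms to $X$ with constant cohomology through members of $\mathcal L$.*

*Proof.* Lemma 2.4 and theorem 2.7 give $X_0\in\mathcal L$, and proposition 3.5 gives (3).

Let $Y\in\mathcal L$. By lemma 2.5 there is a chain from $X_0$ to $Y$. Let $e$ be the height of any such chain. By lemma 2.6, some $N_0\oplus F$ covers $I_Y(h+e)$. Proposition 1.10 and theorem 1.9 give a full sequence $t$ in $N_0$ with
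$$I_{X_0}(h)\cong N_0/\langle s\rangle\preceq N_0/\langle t\rangle\preceq I_Y(h+e).$$
So $e\ge0$, and there is an ascending chain of height $e$ from $X_0$ to $Y$. If $e>0$, then $\deg Y>\deg X_0$ by (2). If $e=0$, then $|t|=|s|$, and $N_0/\langle t\rangle\cong I_Y(h)$ by proposition 1.10. The inequalities $\deg s_i\le\deg t_i$ are then equalities, so $Y$ satisfies (b).

Each of (a) and (c) implies that $X\in\mathcal L$ and $\deg X\le\deg X_0$. Taking $Y=X$ above gives (b). Conversely, (b) implies $X\in\mathcal L$ and $X\approx X_0$, the twist being fixed by (1). Then (c) follows from lemma 3.2 and (a) from proposition 3.3. In particular $X_0$ satisfies (a). ∎

**Remark 3.7.** The ascending chain in this proof is the refinement due to Strano [13] and Hartshorne [6]. The proof also shows that every chain from $X_0$ to $Y$ has height $\ge0$, with equality only if $Y$ is minimal.

This completes the proof of the main theorem. For the supplement on dual classes, assume that $N_0$ has no free summand. Let $a_1$ be the least $d$ with $\beta_d=\operatorname{rank}N_0$. Then $a_1\ge a_0$, as $N_0$ is not free. We keep $s$ and $h=c(N_0)+|s|$ from theorem 3.6.

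**Lemma 3.8.** *If $N=N_0\oplus F$ covers $I_Y(h')$, with $F$ free, then every link of $Y$ has weight $D\ge h'+h+a_0+a_1$.*

*Proof.* Let $w$ consist of a basis of the kernel of $N\to I_Y(h')$, together with lifts of the two linking forms. It has $\operatorname{rank}N+1$ terms and spans every fibre, so $N=\langle w\rangle^{**}$. By (1), $D-h'=c(N)+|w|$.

Over the fraction field of $S$, the terms of $w$ satisfy a single relation. Those not occurring in it generate a free summand of $\langle w\rangle$, hence of $N$. Dividing by this summand leaves $c(N)+|w|$ unchanged. By the Krull–Schmidt theorem it also preserves the form $N_0\oplus F$. So we may assume that every proper subsequence of $w$ is independent over $S$.

Form a list from the degrees of a basis of $F$, the degrees of $s$, and $a_0,a_1$. It has the same length as $w$. We claim that for every $d$ it has at least as many entries $\le d$ as $w$ has terms of degree $\le d$.

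If all terms of $w$ have degree $\le d$, then $N_{\le d}$ spans every fibre. Hence $F_{\le d}=F$, $d\ge a_1\ge a_0$ and $q^\#(d)=\operatorname{rank}N_0-1$, so all entries are $\le d$. Otherwise the terms of degree $\le d$ are independent over $S$ and satisfy at most one relation in each fibre. Their number is then at most
$$\operatorname{rank}F_{\le d}+\min(\alpha_d,\beta_d+1).$$
The minimum equals $q^\#(d)$ for $d<a_0$ and $q^\#(d)+1$ for $d\ge a_0$. This proves the claim.

Thus $|w|$ is at least the sum of the list, which gives $c(N)+|w|\ge c(N_0)+|s|+a_0+a_1$. ∎

**Theorem 3.9** ([10, theorem 3.31]). *Every minimal $X\in\mathcal L$ is linked, by forms of degrees $a_0+h$ and $a_1+h$, to a subscheme which is minimal in its own even linkage class.*

*Proof.* Use a resolution (3) of $X$. Since $q^\#(a_0)<\alpha_{a_0}$, the ideal $I_X$ contains a nonzero form of degree $a_0+h$. Since $(N_0)_{a_1}$ spans every fibre, the forms of degree $a_1+h$ in $I_X$ have no common factor, and a general one is prime to the first form. These two forms link $X$ to a subscheme $Z$, with weight $D_0=a_0+a_1+2h$.

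The covers of $I_Z$ are not free. Otherwise $Z$ would be evenly linked to the empty subscheme, and $X$ to a complete intersection, whose ideal has a free cover. So theorem 3.6 gives a greedy minimal subscheme $Z_0$ in the class of $Z$.

Link $Z_0$ to some $Y\in\mathcal L$, with weight $D$, and take a chain of height $e$ from $X$ to $Y$. Replace each step by two links, using lemma 2.5(1). In the resulting succession of links $Z,X,\dots,Y,Z_0$, apply lemma 2.5(2) to consecutive pairs of links. This gives a chain from $Z$ to $Z_0$ of height $D-D_0-e$, which is $\ge0$ by lemmas 2.6 and 3.8. The reversed chain has height $\le0$, so $Z$ is minimal by remark 3.7. ∎
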